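# The Price of Ratelessness: A Cube-Root Law for Successive Refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rateless lossy code produces one bit stream, every prefix of which should be nearly optimal for its length. For the Gaussian source this is known to cost nothing to first order. We determine what it costs at blocklength $n$.

A code designed for one rate wastes about $\frac12\ln n$ nats. We prove that the best code for $L$ equally spaced rates wastes $(1+o(1))\frac L2\ln(n/L^3)$ nats when $L=o(n^{1/3})$. The cost then saturates: serving every prefix costs $\Theta(n^{1/3})$ nats. The lower bound holds for all codes, in mean-square error, at almost every prefix. The upper bound holds for every vector in the Euclidean ball.

The cube-root lower bound extends to every finite-alphabet memoryless source with a finite distortion measure, and it is tight for the binary symmetric source. We also give a near-linear-time rateless code with a polynomially small gap.

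## 1. Introduction

An *embedded* (or *rateless*) code maps a source vector $x$ to a bit string and maps each $k$-bit prefix to a reconstruction $\hat x_k$. The encoder and decoder may share a random seed independent of the source.

For $X\sim N(0,I_n)$, define the *redundancy* $\varepsilon_k$ by

$$\frac1n\,\mathbb E|X-\hat X_k|^2=2^{-2k/n}\Big(1+\frac{2\varepsilon_k}{n}\Big).$$

Shannon's converse gives $\varepsilon_k\ge0$. When $\varepsilon_k=o(n)$, it is asymptotically the number of nats by which the prefix exceeds the rate-distortion bound. We ask how small all the $\varepsilon_k$ can be at once.

### Previous results

- **One rate.** The optimal redundancy is of order $\ln n$ (Wyner [1]; Zhang, Yang and Wei [2]).
- **A fixed number of rates.** The Gaussian and binary sources are successively refinable, so there is no first-order loss (Koshelev [3]; Equitz and Cover [4]). Voronov and Feder [5] showed that a term of order $\frac12\ln n$ accumulates at each stage. No, Ingber and Weissman [6] showed that two stages can both attain the optimal dispersion. They also studied layered codes with a growing number of stages.
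- **All rates.** The CROM scheme of No and Weissman [7] attains $\varepsilon_k/n=O(\ln\ln n/\ln n)$, in the high-probability sense, at all prefixes in polynomial time. Sparse regression codes have the same gap (Venkataramanan, Sarkar and Tatikonda [8]). Without a complexity constraint, stacking $L$ optimal coverings gives redundancy $O(L\ln n+n/L)$, which is at best $O(\sqrt{n\ln n})$.

The authors of [8] note that the known redundancy bound grows linearly in the number of stages, and suggest that it may not be tight. I know of no earlier upper bound below $\sqrt{n\ln n}$ for all prefixes, and no lower bound growing faster than $\ln n$.

### New results

Fix $R>0$ and let $K=\lfloor Rn\rfloor$. For $1\le L\le K$, define the price of $L$ stages as

$$r(n,L)=\inf_{\text{codes}}\ \max_{1\le j\le L}\ \varepsilon_{\lfloor jK/L\rfloor}.$$

Constants $c,C>0$ may depend on fixed parameters such as $R$, but never on $n$, $L$ or the code. We take $n$ sufficiently large throughout.

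**Theorem 1 (Gaussian source).**

**(a)** Uniformly for $1\le L\le n^{1/3}$, with $u=n/L^3$,
$$r(n,L)=\frac L2\ln u+O\big(L\ln\ln(3u)\big).$$

**(b)** For fixed $\delta>0$ and $\delta n^{1/3}\le L\le K$, we have $r(n,L)=\Theta(n^{1/3})$.

**(c)** For every $\eta>0$ there is $c>0$ such that every code has $\varepsilon_k\ge cn^{1/3}$ for all but $\eta K$ of the lengths $k\le K$.

**(d)** Every code satisfies $(1+\varepsilon_K)(1+\max_{k\le K}\varepsilon_k)^2\ge cn$.

Thus linear growth in the number of stages is unavoidable up to about $n^{1/3}$ stages, and further stages cost only a constant factor. By (d), a code with the optimal $O(\ln n)$ redundancy at its final rate wastes $\Omega(\sqrt{n/\ln n})$ nats at some prefix.

**Theorem 2 (every vector, every prefix).** There is an absolute constant $C$ and a deterministic embedded code for the unit ball of $\mathbb R^n$ such that
$$|x-\hat x_k|\le 2^{-k/n}\exp\big(Cn^{-2/3}\lceil k/n\rceil\big)\qquad\text{for all }|x|\le1\text{ and all }k\ge0.$$
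The order $n^{-2/3}$ cannot be improved, even for $k\le n$.

Scale this code by the $(1-p)$-quantile of $|X|$. Then with probability at least $1-p$, simultaneously for all $k\le Rn$,
$$\frac1n|X-\hat X_k|^2\le2^{-2k/n}\Big(1+\sqrt{2/n}\,Q^{-1}(p)+O(n^{-2/3})\Big),$$
where $Q$ is the standard normal tail function. So one bit stream attains the optimal dispersion [9] at every rate.

**Theorem 3 (discrete sources).**

**(a)** Consider a memoryless source with finite source and reproduction alphabets and a finite nonnegative per-letter distortion. Let $D(\cdot)$ be its distortion-rate function, with rate in bits. Let $I$ be a nondegenerate interval on which $D$ is strictly decreasing. Every embedded code has a length $k$ with $k/n\in I$ at which its expected per-letter distortion is at least $D(k/n)+cn^{-2/3}$.

**(b)** For the binary symmetric source with Hamming distortion and any closed interval $I\subset(0,1)$, some embedded code has per-letter distortion at most $D(k/n)+Cn^{-2/3}$ for every input and every $k$ with $k/n\in I$.

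The codes above are not known to be efficient. Our last result adapts established polar-coding tools to give a fast code.

**Theorem 4 (fast code).** Fix $\alpha>0$. For every integer $2\le m\le n^{1/4}$ there is a randomized embedded code for the Gaussian source, encodable and decodable in $O(mn\log n)$ real operations, with
$$\varepsilon_k\le C\big(n/m+mn^{1/2+\alpha}\big)\qquad\text{for all }k\le K.$$

For example, $O(n^{5/4}\log n)$ operations give a distortion gap of $O(n^{-1/4+\alpha})$. CROM uses nearly $n^3$ operations for a gap of order $\ln\ln n/\ln n$.

### Where the exponent comes from

The information density of a good code behaves like a random walk with order $n$ steps. Redundancy $r$ at every prefix confines this walk to a strip of width $r$. Confinement costs about $n/r^2$ nats, and this cost is itself redundancy. Hence $r\approx n/r^2$.

The same balance gives the $n^{1/3}$ consistent displacement of branching random walks [10, 11], and our upper bounds use the second-moment method of that literature. Random tree codes go back to Jelinek [12], and Merhav [13] relates them to directed polymers. The main new step is to prove that *every* code, however it is designed, pays the confinement cost.

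## 2. A change-of-measure lemma

Let $X$ have density $p$ with respect to Lebesgue or counting measure. Let $M$ be a message taking at most $e^t$ values, and let $q_m$ be a positive probability density for each value $m$. Put
$$Y=t-\ln\frac{q_M(X)}{p(X)}.$$
Call a function $G(m,x)$ *admissible* if $\int q_m(x)e^{G(m,x)}\,dx\le1$ for every $m$. All these objects may depend on the seed.

**Lemma 5.** If $Y$ is integrable and $G=G(M,X)$ is admissible, then
$$\mathbb EG\le\mathbb EY,\qquad \mathbb E(G-Y)_+\le\tfrac12,\qquad \mathbb E|Y|\le\mathbb EY+1.$$

*Proof.* Given the seed,
$$\mathbb Ee^{G-Y}=e^{-t}\sum_m\int \mathbb P(M=m\mid X=x)\,q_m(x)e^{G(m,x)}\,dx\le1.$$
Jensen's inequality gives the first claim, and $v_+\le e^{v-1}$ gives the second. The second claim with $G=0$ gives the third. ∎

## 3. The Gaussian converse

When prefix lengths $k_1<\dots<k_L$ are fixed, we index reconstructions and redundancies by $j$. We write
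$$t_j=k_j\ln2,\qquad d_j=e^{-2t_j/n},\qquad t_0=0.$$

**Proposition 6.** Fix $\kappa\ge1$ and let $L\le n^{1/3}$. Suppose that $t_L\le\kappa n$, that $t_j-t_{j-1}\ge n/(\kappa L)$ for $j\ge1$, and that $t_j\le\kappa t_{j-1}$ for $j\ge2$. Then every embedded code satisfies
$$\varepsilon_L\ge\frac L2\ln\frac{n}{Ls^2}-C_\kappa L,\qquad\text{where } s=1+\frac1L\sum_{j=1}^L\varepsilon_j.$$

*Proof.* We may assume $s\le\sqrt{n/L}$, since otherwise $\varepsilon_L\ge0$ suffices. The hypotheses keep $d_L$ bounded away from $0$ and $1$.

Let $Z_j=X-\hat X_j$. At stage $j$, apply Lemma 5 to the $k_j$-bit prefix with the density $q_j=N(\hat X_j,d_jI)$. Direct calculation gives
$$Y_j=\frac12\Big(\frac{|Z_j|^2}{d_j}-|X|^2\Big),\qquad \mathbb EY_j=\varepsilon_j,\qquad \sum_j\mathbb E|Y_j|\le Ls.\tag{1}$$

**Step 1: almost every stage moves in a new direction.** Let $\Pi_j$ be the orthogonal projection onto the span of $\hat X_1,\dots,\hat X_j$. It is determined by the $j$-th prefix. Put
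$$A_j=|\Pi_jZ_j|^2,\qquad h_j=|(\Pi_j-\Pi_{j-1})\hat X_j|.$$
Under $q_j$, the variable $A_j/d_j$ is chi-squared with at most $L$ degrees of freedom. So $A_j/4-L/2$ is admissible, and
$$\mathbb EA_j\le4\varepsilon_j+2L.\tag{2}$$

Let $j\ge2$. The difference $Z_{j-1}-Z_j$ lies in the range of $\Pi_j$. Hence
$$|Z_{j-1}|^2-|Z_j|^2\le|\Pi_jZ_{j-1}|^2=A_{j-1}+|(\Pi_j-\Pi_{j-1})Z_{j-1}|^2\le A_{j-1}+2A_j+2h_j^2.$$
By (1), the left side equals
$$(d_{j-1}-d_j)|X|^2+2d_{j-1}Y_{j-1}-2d_jY_j.$$
Choose $c_0=c_0(\kappa)>0$ with $d_{j-1}-d_j\ge8c_0/L$ for all $j$, and define
$$J=\{2\le j\le L:\ h_j^2\ge c_0n/L\}.$$
If $j\notin J$ and $|X|^2\ge n/2$, the last two computations give
$$A_{j-1}+2A_j+2|Y_{j-1}|+2|Y_j|\ge2c_0n/L.$$
Chebyshev's inequality gives $\mathbb P(|X|^2<n/2)\le8/n$. Now apply Markov's inequality with (1) and (2), and sum over $j$. Since $s$ and $L$ are at most $\sqrt{n/L}$,
$$L-1-\mathbb E|J|\le C\frac{L^2}{n}(s+L)\le CLn^{-1/3}.\tag{3}$$

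**Step 2: each new direction gives a linear constraint.** By (1),
$$d_jY_j=\tfrac12(1-d_j)|X|^2-\langle X,\hat X_j\rangle+\tfrac12|\hat X_j|^2.$$
For $j\ge2$ let $\beta_j=(1-d_j)/(1-d_{j-1})$. Concavity of $1-e^{-v}$ gives $\beta_j\le t_j/t_{j-1}\le\kappa$. The quadratic term cancels in
$$U_j:=d_jY_j-\beta_jd_{j-1}Y_{j-1}=-\langle X,\hat X_j-\beta_j\hat X_{j-1}\rangle+(\text{a function of the message}).$$
Moreover,
$$\mathbb E|Y_L|+\sum_{j\ge2}\mathbb E|U_j|\le(\kappa+2)Ls.\tag{4}$$

**Step 3: these constraints are improbable under $q_L$.** Fix the final message, and hence all reconstructions and the set $J$. Regard $U_j$ and $Y_L$ as functions of $x\sim q_L$.

The variable $U_j$ depends only on $\Pi_jx$. Given $\Pi_{j-1}x$, it is Gaussian with variance $d_Lh_j^2$. Given $\Pi_Lx$, the variable $Y_L$ is a constant plus $\frac12(1-d_L)\chi^2_\nu$, with $\nu\ge n-L$.

So $Y_L$, and $U_j$ for each $j\in J$, have conditional densities at most $C\sqrt{L/n}$. Any variable $U$ with such a density satisfies
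$$\mathbb Ee^{-|U|/s}\le2Cs\sqrt{L/n}=:e^{-\gamma}.$$
Integrate out $Y_L$ first, and then the $U_j$ in decreasing order of $j$. This shows that
$$G=\gamma(|J|+1)-\frac1s\Big(|Y_L|+\sum_{j\in J}|U_j|\Big)$$
is admissible at stage $L$. By Lemma 5 and (4),
$$\varepsilon_L\ge\gamma(\mathbb E|J|+1)-(\kappa+2)L.$$
Here $\gamma=\frac12\ln\frac{n}{Ls^2}-O(1)$ and $|\gamma|=O(\ln n)$. Since $n^{-1/3}\ln n\to0$, inequality (3) completes the proof. ∎

### The lower bounds in Theorem 1

In the setting of Proposition 6, let $u=n/L^3$. Either $\max_j\varepsilon_j\ge\frac L2\ln u$, or $s\le L(1+\ln u)$. In both cases,
$$\max_j\varepsilon_j\ge L\Big(\tfrac12\ln u-\ln(1+\ln u)-C_\kappa\Big).\tag{5}$$
This is the lower bound in (a).

Next take $L'=\lfloor\delta'n^{1/3}\rfloor$, with $\delta'$ small in terms of $\kappa$. By (5), among any $L'$ lengths satisfying the spacing hypotheses, one has redundancy at least $L'$.

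For (b), take $\delta'\le\delta$ and keep the first $L'$ stages whose indices are multiples of $\lfloor L/L'\rfloor$. The hypotheses hold with $\kappa$ depending only on $R$.

For (c), consider any set of at least $\eta K$ lengths and discard its smaller half. The remaining lengths are at least $\eta K/2$, and we can choose $L'$ of them with gaps at least $\lfloor\eta K/(2L')\rfloor$. The hypotheses hold with $\kappa=\kappa(R,\eta)$. So the set contains a length with redundancy at least $L'$.

For (d), let $L=\lceil\varepsilon_K\rceil+1$. If $L>n^{1/3}$, the claim is immediate. Otherwise, Proposition 6 with $L$ equally spaced stages gives $Ls^2\ge cn$, which implies the claim. ∎

## 4. Achievability

### 4.1 Confined paths in a random tree

Let $V_0,\dots,V_m$ be a Markov chain with law $P$ and deterministic $V_0$. Let $\Lambda_j=\Lambda_j(V_j)>0$ be a martingale with $\Lambda_0=1$, and define $dP^*=\Lambda_m\,dP$. Let $0=t_0<\dots<t_m$ be multiples of $\ln2$.

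Build a tree in which each node at depth $j-1$ has $e^{t_j-t_{j-1}}$ children. Draw their labels conditionally independently from the transition kernel of the chain. Put $Y_j=t_j-\ln\Lambda_j$, and call a root-to-leaf path *good* if $|Y_j|\le w$ for all $j$.

**Lemma 7.** The tree contains a good path with probability at least $e^{-w}P^*(\text{good})/(m+1)$.

*Proof.* Let $S$ be the sum of $e^{-Y_m}$ over the good leaves. Then $\mathbb ES=P^*(\text{good})$.

Condition on the labels along one good path. The leaves whose last common ancestor with this path has depth $j$ contribute, in conditional expectation, at most
$$e^{t_m-t_j}e^{-t_m}\Lambda_j=e^{-Y_j}\le e^w$$
to $S$. Summing over $0\le j\le m$ gives $\mathbb ES^2\le(m+1)e^w\,\mathbb ES$. Now use $\mathbb P(S>0)\ge(\mathbb ES)^2/\mathbb ES^2$. ∎

Our codes use $2^h$ independent trees. The encoder spends $h$ bits naming a tree that contains a good path, and then describes that path from the root. The decoder outputs the label of the deepest node it can identify. If one tree succeeds with probability at least $e^{-H}$, then all trees fail with probability at most
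$$\exp(-2^he^{-H}).\tag{6}$$

### 4.2 The Gaussian tree

Fix $x$ with $|x|^2=n$. Let $V_0=0$, and let the increments $V_j-V_{j-1}$ be independent $N(0,(d_{j-1}-d_j)I)$ vectors, where $d_j=e^{-2t_j/n}$. Writing $\phi_d$ for the $N(0,dI)$ density, put
$$\Lambda_j=\phi_{d_j}(x-V_j)/\phi_1(x).$$
This is a martingale, by Gaussian convolution.

Let $W_j=(x-V_j)/\sqrt{d_j}$. Then $Y_j=(|W_j|^2-n)/2$. By Bayes' formula, under $P^*$ and for $i<j$,
$$W_j=\sqrt\theta\,W_i+\sqrt{1-\theta}\,\xi,\qquad\theta=d_j/d_i,\tag{7}$$
where $\xi\sim N(0,I)$ is independent of the path up to time $i$.

**Lemma 8.** Let $1\le L\le n^{1/3}$ and $n/(\kappa L)\le t_j-t_i\le\kappa n/L$. Under $P^*$, conditionally on any path up to time $i$ with $|Y_i|\le L$,
$$P^*(|Y_j|\le L)\ge c_\kappa\sqrt{L^3/n},\qquad \mathbb E^*Y_j^2\le C_\kappa n/L.$$

*Proof.* Put $\tau=1-\theta$. Then $\tau\asymp1/L$ and $\theta\ge c$. Split $\xi$ into its component $g$ along $W_i$ and the rest, whose squared norm is $\chi\sim\chi^2_{n-1}$. By (7),
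$$2Y_j=F(g):=2\theta Y_i+\tau(\chi-n)+2\sqrt{\theta\tau}\,|W_i|\,g+\tau g^2.$$
The second-moment bound follows, since $L^2\le n/L$.

With probability at least $1/2$ we have $|\chi-n|\le2\sqrt n$. Fix such a value of $\chi$. Then $|F(0)|\le C\sqrt{n/L}$.

On any fixed interval $[-B,B]$ and for large $n$, we have $F'\asymp\sqrt{n/L}$, with constants independent of $B$. So for a large constant $B$, the image $F([-B,B])$ contains $[-2L,2L]$. The preimage of $[-2L,2L]$ in $[-B,B]$ has length at least $cL/\sqrt{n/L}$. The density of $g$ is bounded below there, which proves the first claim. ∎

We also need to pass from the sphere to the Gaussian source. Write $X=\rho X'$ with $|X'|^2=n$, so that $\rho$ and $X'$ are independent. Then
$$2(1-\mathbb E\rho)=\mathbb E(\rho-1)^2\le\mathbb E(\rho^2-1)^2=2/n.$$
Encode $X'$, and project every reconstruction onto the ball of radius $\sqrt n$. The projection does not increase the error for $X'$, and afterwards
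$$\mathbb E|X-\hat X|^2-\mathbb E|X'-\hat X|^2=2(1-\mathbb E\rho)\,\mathbb E\langle X',\hat X\rangle\le2.\tag{8}$$

### 4.3 The upper bound in Theorem 1(a)

Take $m=w=L$, $k_j=\lfloor jK/L\rfloor$ and $t_j=(k_j-h)\ln2$ for $j\ge1$. For any $h=o(n/L)$, Lemma 8 applies to consecutive stages, with $\kappa$ depending only on $R$. By Lemma 7, each tree succeeds with probability at least $e^{-H}$, where
$$H=\frac L2\ln u+CL=O(n^{1/3}).$$

Choose $h=\lceil(H+\ln\ln n)/\ln2\rceil$, which is indeed $o(n/L)$. By (6), some realization of the trees fails on $X'$ with probability at most $1/n$.

On success, the squared error at stage $j$ is at most $d_j(n+2L)$. On failure it is at most $4n$. By (8),
$$\mathbb E|X-\hat X_j|^2\le2^{-2(k_j-h)/n}(n+2L)+6.$$
Therefore
$$\varepsilon_j\le h\ln2+O(L)=\frac L2\ln u+O(L+\ln\ln n).$$
Finally, $\ln\ln n=O(L\ln\ln(3u))$, as one sees by treating $L\le n^{1/6}$ and $L>n^{1/6}$ separately. ∎

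### 4.4 Theorem 2 and the upper bound in Theorem 1(b)

Use a binary tree of depth $n$, so that $t_k=k\ln2$. Divide its levels into $L=\lfloor n^{1/3}\rfloor$ blocks of nearly equal length.

Suppose $|Y|\le L$ at the start of a block. By Lemma 8, the same holds at its end with conditional $P^*$-probability at least a constant $c_1>0$. By (7), $Y_k/d_k$ is a $P^*$-martingale. Doob's inequality and Lemma 8 therefore bound the conditional probability that $|Y_k|>Bn^{1/3}$ somewhere in the block by $C/B^2$.

Choose $B$ so that $C/B^2\le c_1/2$, and put $w=Bn^{1/3}$. Then $P^*(\text{good})\ge(c_1/2)^L$. By Lemma 7, one tree succeeds with probability at least $e^{-Cn^{1/3}}$.

Rescale to the unit sphere, and take a $(1/n)$-net with at most $(3n)^n$ points. By (6) and a union bound, for some $h=O(n^{1/3})$ there is one family of $2^h$ trees that succeeds on the whole net. Encode a nearest net point to $x$. For $h\le k\le n$,
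$$|x-\hat x_k|\le2^{-(k-h)/n}\sqrt{1+2w/n}+1/n\le2^{-k/n}e^{Cn^{-2/3}}.\tag{9}$$
For $k<h$, the output $0$ satisfies the same final bound.

For $x$ in the unit ball, encode the point $(x,\sqrt{1-|x|^2})$ of the sphere in $\mathbb R^{n+1}$, and discard the last coordinate of each reconstruction. This changes only the constant in (9).

After $n$ bits, the residual lies in a ball of known radius $\frac12e^{Cn^{-2/3}}$. Rescale the residual and repeat. This proves the bound in Theorem 2.

Applying this code to $X'$ and using (8) gives $\varepsilon_k\le Cn^{1/3}$ for all $k\le K$, which completes Theorem 1. In the same way, replacing $n^{-2/3}$ by $o(n^{-2/3})$ in Theorem 2 would contradict the lower bound in Theorem 1(b). ∎

## 5. Discrete sources

### 5.1 Proof of Theorem 3(a)

Let $P$ be the source law, which we may assume has full support, and let $d$ be the distortion measure. If two columns $d(\cdot,y)$ and $d(\cdot,y')$ differ by a constant, replace the worse letter by the better one. This changes neither $D$ nor the validity of a lower bound. So we may assume that no two columns differ by a constant.

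**Test channels.** We use the dual form of the rate-distortion function [14]. For each $R$ in the interior of $I$, there are $\lambda>0$ and a positive function $\varphi$ such that
$$\sum_xP(x)\varphi(x)e^{-\lambda d(x,y)}\le1\ \text{ for all }y,\qquad R\ln2=\mathbb E\ln\varphi(X_1)-\lambda D(R).\tag{10}$$

These conditions are definable in the real exponential field, which is o-minimal [15]. In such a structure, definable families of nonempty sets have definable selections, and definable functions of one variable are piecewise $C^1$ [16]. After shrinking $I$ to a compact nondegenerate subinterval, we may therefore take $(\lambda,\varphi)$ to be $C^1$ in $R$.

Let $Q_R(\cdot|y)$ be the probability vector proportional to $P(x)\varphi(x)e^{-\lambda d(x,y)}$. On $I$, the function $\ln Q_R(x|y)$ is bounded and Lipschitz in $R$, and $\lambda\asymp1$.

**Setup.** Let $L=\lfloor n^{1/3}\rfloor$. Take nearly equally spaced lengths $k_0<\dots<k_L$ spanning $nI$, and put $t_j=k_j\ln2$ and $Q_j=Q_{k_j/n}$.

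Suppose that at every $k_j$ the expected per-letter distortion is at most $D(k_j/n)+\delta L/n$. We derive a contradiction for small fixed $\delta\in(0,1)$. The constants below do not depend on $\delta$.

Apply Lemma 5 with $q_j=\prod_iQ_j(\cdot|\hat X_{j,i})$. By (10), $Q_j(x|y)/P(x)\ge\varphi(x)e^{-\lambda d(x,y)}$. So $\mathbb EY_j\le\lambda\delta L$, and for large $n$,
$$\mathbb E|Y_j|\le C\delta L.\tag{11}$$

For $j\ge1$ define
$$\Delta_j=\{i:\hat X_{j,i}\ne\hat X_{j-1,i}\},\qquad \ell_{j,i}(x)=\ln\frac{Q_j(x|\hat X_{j,i})}{Q_{j-1}(x|\hat X_{j-1,i})}.$$
Then
$$\sum_i\ell_{j,i}(X_i)=t_j-t_{j-1}+Y_{j-1}-Y_j.\tag{12}$$
For $i\notin\Delta_j$ we have $|\ell_{j,i}|\le C/L$. For $i\in\Delta_j$, the function $\ell_{j,i}$ is bounded and its maximum exceeds its minimum by at least $c$, because no two columns differ by a constant.

**Step 1: one stage cannot change too many coordinates.** For $i\in\Delta_j$, the two distributions in the definition of $\ell_{j,i}$ have Bhattacharyya coefficient at most $e^{-c}$. For the other coordinates it is at most $1$. So
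$$G=c|\Delta_j|-\tfrac12\sum_i\ell_{j,i}(x_i)$$
is admissible at stage $j$. By (12),
$$c|\Delta_j|=(G-Y_j)+\tfrac12(t_j-t_{j-1})+\tfrac12(Y_{j-1}+Y_j).$$
Lemma 5 and (11) give a constant $B$ such that
$$\mathbb E\big(|\Delta_j|-Bn/L\big)_+\le CL.\tag{13}$$

**Step 2: many stages change fresh coordinates.** Let $F_j=\Delta_j\setminus\bigcup_{i<j}\Delta_i$. By Shannon's converse at $k_0$ and our assumption at $k_L$, the expected total distortion falls by at least $cn$ between these lengths. Since $d$ is bounded, $\sum_j\mathbb E|F_j|\ge c_2n$ for some $c_2>0$.

Put $J=\{j:|F_j|\ge c_2n/(2L)\}$. By (13),
$$c_2n\le c_2n/2+(Bn/L)\,\mathbb E|J|+CL^2.$$
Hence $\mathbb E|J|\ge cL$.

**Step 3: remove the unchanged coordinates.** Let
$$N_j=\sum_{i\notin\Delta_j}\big(\ell_{j,i}(X_i)-\mathbb E_{q_j}\ell_{j,i}\big).$$
Hoeffding's lemma gives $\mathbb E_{q_j}e^{\sqrt\delta|N_j|}\le2e^{C\delta n/L^2}\le2e^{C\delta L}$. By Lemma 5, $\mathbb E|N_j|\le C\sqrt\delta\,L$.

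Put $U_j=Y_{j-1}-Y_j-N_j$. Then $\mathbb E|U_j|\le s:=C\sqrt\delta\,L$. By (12),
$$U_j=\sum_{i\in\Delta_j}\ell_{j,i}(X_i)+(\text{a function of the message}).$$

**Step 4: the confinement cost.** Fix the final message and let $x\sim q_L$. Reveal the coordinates in $F_1,F_2,\dots$ in this order. The variable $U_j$ is determined once $F_j$ has been revealed. Just before that, it is a constant plus a sum of $|F_j|$ independent bounded variables, each with variance at least $c$.

For $j\in J$ we have $|F_j|\ge cL^2$. By the Berry–Esseen theorem, $U_j$ falls in any given unit interval with conditional probability at most $C/L$. Since $s\ge1$, the conditional mean of $e^{-|U_j|/s}$ is at most $Cs/L\le C'\sqrt\delta=:e^{-\gamma}$.

So $\gamma|J|-\sum_{j\in J}|U_j|/s$ is admissible at stage $L$. For $\gamma>0$, Lemma 5 gives
$$c\gamma L-L\le\mathbb EY_L\le C\delta L.$$
As $\delta\to0$ we have $\gamma\to\infty$, which is a contradiction. ∎

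### 5.2 Proof of Theorem 3(b)

Write $D_k=D(k/n)$. These values stay in a compact subset of $(0,\frac12)$. Let $k_0$ be the smallest integer in $nI$.

Give the root $2^{k_0}$ children with independent uniform labels in $\{0,1\}^n$. After that, use binary branching. From length $k-1$ to length $k$, flip each label bit independently with probability $(D_{k-1}-D_k)/(1-2D_k)$.

Fix $x$. Let $Z_k=x\oplus V_k$, with Hamming weight $|Z_k|$, and let $T_k=|Z_k|-nD_k$. Then
$$\Lambda_k=2^nD_k^{|Z_k|}(1-D_k)^{n-|Z_k|}$$
is a martingale, and $Y_k=T_k\ln\frac{1-D_k}{D_k}$.

Under $P^*$, the coordinates of $Z$ are independent two-state Markov chains with Bernoulli$(D_k)$ marginals. By Berry–Esseen, $P^*(|T_{k_0}|\le n^{1/3})\ge cn^{-1/6}$.

Divide the remaining levels into $\lfloor n^{1/3}\rfloor$ nearly equal blocks. Across one block, the two switching probabilities $a,b$ of each chain are of order $n^{-1/3}$. Given the start of the block, the final value of $T$ has mean $(1-a-b)T_{\rm start}$ and variance of order $n^{2/3}$. So, by Berry–Esseen, if $|T|\le n^{1/3}$ at the start, the same holds at the end with probability at least a constant.

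Dividing $T_k$ by the product of its one-step contraction factors gives a martingale. Doob's inequality then controls $T_k$ inside each block, exactly as in Section 4.4. Thus $P^*(\text{good})\ge e^{-Cn^{1/3}}$ for some $w=O(n^{1/3})$.

By Lemma 7, (6) and a union bound over the $2^n$ inputs, a header of $h=O(n^{1/3})$ bits suffices for all inputs. Carry out the construction on a slightly larger interval than $I$. The header raises the per-letter distortion by $O(h/n)=O(n^{-2/3})$, as required. ∎

## 6. A fast rateless code

Polar codes are known to attain the rate-distortion bound at a fixed rate [17], including for the Gaussian source [18]. We use them to simulate many weak test channels exactly. The simulation idea is due to Sriramu, Barsz, Polito and Wagner [19].

We need the following consequence of Guruswami, Riazanov and Ye [20, Theorem 5.1]. Here $H(\mathsf W)$ is the conditional entropy, in bits, of a uniform input to the channel $\mathsf W$ given its output.

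> For each $\alpha>0$ there are $\ell$ and $\beta\in(0,\frac12)$ such that, with $g(h)=(h(1-h))^\beta$, every binary-input symmetric channel $\mathsf W$ has an invertible binary $\ell\times\ell$ kernel whose bit-channels $\mathsf W_1,\dots,\mathsf W_\ell$ satisfy $\sum_ig(H(\mathsf W_i))\le\ell^{(1+\alpha)/2}g(H(\mathsf W))$.

The statement passes from finite to continuous outputs by refining quantizations, since there are only finitely many kernels.

**Lemma 9.** Let $S$ be a uniform bit and $W$ its output through a symmetric channel, with mutual information $I$ nats. Using shared randomness, an encoder that sees i.i.d. $W_1,\dots,W_n$ can convey bits $S_1,\dots,S_n$ so that the pairs $(S_i,W_i)$ are exactly i.i.d. copies of $(S,W)$. The message is self-delimiting and has length at most $nI+\Omega$ nats, where $\Omega\ge0$ and $\mathbb E\Omega\le C_\alpha n^{1/2+\alpha}$. Both parties use $O(n\log n)$ operations.

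*Proof.* Split the coordinates into blocks according to the base-$\ell$ expansion of $n$, and apply the kernels recursively in each block. This gives an invertible transform $U^n$ of $S^n$. The entropies $H_i=H(U_i\mid U^{i-1},W^n)$ satisfy
$$\sum_i(1-H_i)=nI/\ln2,\qquad\sum_ig(H_i)\le Cn^{(1+\alpha)/2}.$$

The encoder samples the $U_i$ in order from their exact conditional laws. Successive cancellation computes these laws in $O(n\log n)$ operations.

If $H_i\le\frac12$, the encoder sends $U_i$. There are at most $nI/\ln2+2\sum_ig(H_i)$ such indices.

If $H_i>\frac12$, it samples $U_i$ by a maximal coupling with a fresh shared uniform bit. By Pinsker's and Jensen's inequalities, the two disagree with probability at most $\sqrt{1-H_i}\le2g(H_i)$. The encoder sends the number of disagreements and their positions, at $O(\log n)$ bits each. ∎

The kernels and index sets are fixed parts of the code. We make no claim about the time needed to find them.

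*Proof of Theorem 4.* Put $a=m^{-1/2}$ and use $\lceil2Rm\rceil$ stages. In each coordinate start from $W_0=X_i$ and $\hat X_0=0$. At stage $j$, choose $S_j\in\{\pm1\}$ with conditional mean $\tanh(aW_{j-1})$, and set
$$d_j=(1-a^2)^j,\qquad\hat X_j=\hat X_{j-1}+a\sqrt{d_{j-1}}\,S_j,\qquad W_j=\frac{W_{j-1}-aS_j}{\sqrt{1-a^2}}.$$
The error after stage $j$ is $\sqrt{d_j}\,W_j$. The pair $(S_j,W_{j-1})$ is symmetric under negation, so Lemma 9 implements each stage. Because the simulation is exact, the coordinates remain i.i.d. The total time is $O(mn\log n)$.

*Moments.* Let $v_j=\mathbb EW_j^2$ and $\mu_j=\mathbb EW_j^4$. Both $\mathbb E[W_{j-1}S_j]$ and $\mathbb E[W_{j-1}^3S_j]$ are nonnegative, so
$$(1-a^2)^2\mu_j\le\mu_{j-1}+6a^2v_{j-1}+a^4.$$
Since $v_{j-1}\le1+\mu_{j-1}$ and $ja^2\le C$, it follows that $\mu_j\le C$. The inequality $z\tanh z\ge z^2-z^4/3$ then gives
$$(1-a^2)(v_j-1)\le(1-2a^2)(v_{j-1}-1)+Ca^4.$$
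Hence $v_j\le1+C/m$.

*Lengths.* With $z=aW_{j-1}$,
$$I(S_j;W_{j-1})=\mathbb E[z\tanh z-\ln\cosh z]\le a^2v_{j-1}/2.$$
Each stage therefore takes at most $b=\frac n{2m}(1+C/m)$ nats, plus its overhead. The total overhead $\Omega$ has mean at most $Cmn^{1/2+\alpha}$.

*Prefixes.* After $t=k\ln2$ nats, the decoder uses the last complete stage $T$. Either all stages are complete, or $(T+1)b+\Omega>t$. In both cases,
$$d_T\le e^{-T/m}\le e^{-2t/n}+C(1/m+\Omega/n).$$
Now write $W_j$ for the whole vector of normalized errors. The fourth-moment bound gives
$$\mathbb E\max_j\big||W_j|^2-nv_j\big|\le C\sqrt{mn}.$$
Combining these estimates,
$$\mathbb E\big[d_T|W_T|^2\big]\le ne^{-2t/n}+C\big(n/m+mn^{1/2+\alpha}\big).\qquad∎$$

## 7. What remains open

We have not determined the constant in $\Theta(n^{1/3})$. We also do not know whether polynomial-time codes can reach the cube-root law: Theorem 4 reaches only $n^{3/4+\alpha}$.

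## References

1. A. D. Wyner, Communication of analog data from a Gaussian source over a noisy channel, *Bell Syst. Tech. J.*, 1968.
2. Z. Zhang, E.-h. Yang and V. K. Wei, The redundancy of source coding with a fidelity criterion I, *IEEE Trans. Inf. Theory*, 1997.
3. V. N. Koshelev, Hierarchical coding of discrete sources, *Probl. Peredachi Inf.*, 1980.
4. W. Equitz and T. Cover, Successive refinement of information, *IEEE Trans. Inf. Theory*, 1991.
5. G. Voronov and M. Feder, The redundancy of successive refinement codes and codes with side information, *Proc. ISIT*, 2000.
6. A. No, A. Ingber and T. Weissman, Strong successive refinability and rate-distortion-complexity tradeoff, arXiv:1506.03407.
7. A. No and T. Weissman, Rateless lossy compression via the extremes, arXiv:1406.6730.
8. R. Venkataramanan, T. Sarkar and S. Tatikonda, Lossy compression via sparse linear regression: computationally efficient encoding and decoding, arXiv:1212.1707.
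9. A. Ingber and Y. Kochman, The dispersion of lossy source coding, arXiv:1102.2598; V. Kostina and S. Verdú, Fixed-length lossy compression in the finite blocklength regime, arXiv:1102.3944.
10. M. Fang and O. Zeitouni, Consistent minimal displacement of branching random walks, *Electron. Commun. Probab.*, 2010.
11. G. Faraud, Y. Hu and Z. Shi, Almost sure convergence for stochastically biased random walks on trees, *Probab. Theory Related Fields*, 2012.
12. F. Jelinek, Tree encoding of memoryless time-discrete sources with a fidelity criterion, *IEEE Trans. Inf. Theory*, 1969.
13. N. Merhav, On the statistical physics of directed polymers in a random medium and their relation to tree codes, arXiv:0812.2454.
14. T. Berger, *Rate Distortion Theory*, Prentice-Hall, 1971, Section 2.5.
15. A. J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, *J. Amer. Math. Soc.*, 1996.
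16. L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998, Chapters 6–7.
17. S. B. Korada and R. Urbanke, Polar codes are optimal for lossy source coding, *IEEE Trans. Inf. Theory*, 2010.
18. L. Liu, J. Shi and C. Ling, Polar lattices for lossy compression, *IEEE Trans. Inf. Theory*, 2021.
19. S. Sriramu, R. Barsz, E. Polito and A. B. Wagner, Fast channel simulation via error-correcting codes, *NeurIPS*, 2024.
20. V. Guruswami, A. Riazanov and M. Ye, Arıkan meets Shannon: polar codes with near-optimal convergence to channel capacity, arXiv:1911.03858.
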